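\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-1}
\newcommand{\tf}{\langle t_f\rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Optimal resetting of a run-and-tumble particle by a harmonic trap:\\ exact results for the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a one-dimensional run-and-tumble particle (RTP) that searches for a target and is reset by relaxation in a harmonic trap. Tucci, Gambassi, Majumdar and Schehr modelled this protocol by drawing the position from the stationary density of the trap and the velocity independently. They found numerically a re-entrant transition in the $(b,\nu)$ plane, where $b$ is the scaled target position and $\nu$ is the ratio of the tumbling rate to the trap stiffness. A trap, however, correlates velocity and position. We compute the mean first-passage time (MFPT) with this correlation and derive the phase diagram analytically, for the full RTP dynamics. For $\nu\le1$ and any target inside the support, the MFPT decreases strictly with the resetting rate, and no resetting schedule beats infinitely frequent resetting. The re-entrant phase at small $\nu$ is thus absent. For each $\nu>1$ there is exactly one transition, at $b=b_c(\nu)$, to a finite optimal rate. For $\nu\le13/5$ we obtain its exact location and show that it is continuous. We show that it is discontinuous for $\nu\ge5.1$, and find $b_c$ at large $\nu$. Finally, we prove that re-entrance does occur, for every $0<b<1$, if the velocity is randomized at release.
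\end{abstract}

\maketitle

\section{Introduction}

A random search can often be shortened by abandoning it from time to time and starting again. For a Brownian particle reset at rate $r$ to a fixed point, the mean first-passage time (MFPT) to a target is finite, and it is smallest at a finite rate $r^*$ \cite{EM11}. Finding $r^*$, and the transitions it undergoes as parameters are varied, has become a central problem of the field (see Ref.~\cite{review} for a review).

Resetting has been realized with colloids in optical tweezers \cite{Tal,Besga,Faisant}. In Refs.~\cite{Besga,Faisant}, phases of free motion alternate with phases of relaxation in a harmonic trap, during which the clock is stopped and the target is ignored. Each attempt therefore starts from the stationary state of the trap. If this state covers the target, a finite rate competes with the limit $r\to\infty$, where the searcher waits to be released next to the target.

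Tucci, Gambassi, Majumdar and Schehr \cite{TGMS} transposed this protocol to a run-and-tumble particle (RTP) of speed $v$ and flip rate $\gamma$. In a trap of stiffness $\kappa$, the stationary density is supported on $[-c,c]$ with $c=v/\kappa$, and its shape is set by $\nu=\gamma/\kappa$. For a target at $L=bc$ with $b<1$, they reported a re-entrant transition as $\nu$ grows. In the diffusive limit, a local minimum of the MFPT disappears and then reappears. For the full RTP dynamics, an example at $b=0.95$ showed $r^*$ to be finite, then infinite, then finite again. Except in limiting cases, the phases and their boundaries were obtained numerically.

Later work on distributed resetting has mostly concerned Brownian searchers \cite{Mendez}, and found discontinuous transitions for targets outside the support \cite{JDB}. Other recent results concern Brownian particles returned by a trap \cite{Dubey}, RTPs with instantaneous resetting near sticky walls \cite{BL}, and the stationary state of trapped RTPs in higher dimensions \cite{GMS}. To our knowledge, the phase diagram of an RTP reset by a trap has not been derived.

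There is also a physical issue. In Ref.~\cite{TGMS} the velocity after a reset is $\pm v$ with equal probability, whatever the position. A trapped RTP, on the other hand, tends to point outwards, and switching off the trap does not make it tumble. Does the phase diagram survive this correlation?

In this paper we show that it does not, and we determine what replaces it. For $0\le b<1$ our results are the following.

(i) For $\nu\le1$, the MFPT is strictly decreasing in $r$, and the limit $r\to\infty$ is optimal among all resetting schedules. With randomized velocities the conclusion is the opposite one: $r^*$ is finite for all $\nu<1$.

(ii) For every $\nu>1$ there is a single threshold $b_c(\nu)\in(0,1)$. A finite rate beats $r=\infty$ if and only if $b>b_c(\nu)$.

(iii) For $1<\nu\le13/5$ the threshold is given exactly by Eq.~(\ref{bstar}), and $r^*$ diverges as $(b-b_c)^{-1}$. For $\nu\ge5.1$ the optimal rate jumps at $b_c$. At large $\nu$ the threshold obeys Eq.~(\ref{largenu}).

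(iv) With randomized velocities, re-entrance occurs for every $0<b<1$, both for the RTP and in the diffusive limit. This proves the phenomenon observed in Ref.~\cite{TGMS}.

Section~\ref{sec:known} collects the known facts that we need. Section~\ref{sec:mfpt} gives the MFPT. Sections~\ref{sec:active} and~\ref{sec:passive} treat $\nu\le1$ and $\nu>1$, Section~\ref{sec:rand} deals with randomized velocities, and Section~\ref{sec:concl} concludes. The longer proofs are in four appendices.

\section{The RTP in and out of the trap: known results}\label{sec:known}

We measure lengths in units of $c$ and times in units of $1/\kappa$. The position $z$ then obeys $\dot z=\sigma$ when the trap is off and $\dot z=\sigma-z$ when it is on. The orientation $\sigma=\pm1$ flips at rate $\nu$, and the target is at $b\in[0,1)$. Since the particle is the same in both phases, the third parameter of Ref.~\cite{TGMS}, $a=\gamma L/v$, equals $\nu b$. We write
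\begin{equation}
n=\nu-1,\qquad y=\frac{b^2}{1-b^2}.
\end{equation}

In the trap, the stationary densities of particles with $\sigma=\pm1$ are \cite{Dhar}
\begin{equation}\label{joint}
p_\pm(z)=\frac{1\pm z}{2}\,\rho(z),\qquad \rho(z)=N(1-z^2)^{n}
\end{equation}
for $|z|<1$, and zero otherwise. Here $N=N(\nu)=\Gamma(\nu+\frac12)/[\sqrt\pi\,\Gamma(\nu)]$. In terms of Euler's beta function, $N=1/B(\nu,\frac12)$ and $N/\nu=B(\nu+\frac12,\frac12)/\pi$. Hence $N$ increases with $\nu$ while $N/\nu$ decreases. For $\nu=1,2,3,4$ one has $N=\frac12,\frac34,\frac{15}{16},\frac{35}{32}$. When no argument is shown, $\rho$ stands for $\rho(b)$.

Consider next a free RTP at distance $d$ from the target. The Laplace transform of its first-passage density, at argument $r$, is $\e^{-\lambda d}$ if it starts towards the target and $\eta\,\e^{-\lambda d}$ if it starts away from it \cite{Malakar,EM18}, with
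\begin{equation}
\lambda=\sqrt{r^2+2\nu r},\qquad u=\frac r\lambda,\qquad \eta=\frac{1-u}{1+u}.
\end{equation}
As $r$ goes from $0$ to $\infty$, $u$ increases from $0$ to $1$. We will often use
\begin{equation}\label{param}
\lambda=\frac{2\nu u}{1-u^2}=\frac{\nu(1-\eta^2)}{2\eta},\qquad r=\frac{\nu(1-\eta)^2}{2\eta}.
\end{equation}

\section{The MFPT of an RTP released from the trap}\label{sec:mfpt}

As in Refs.~\cite{Besga,Faisant,TGMS}, we assume that relaxation in the trap is complete, and we count only the time spent in free motion. The attempts are then independent, and each starts from the joint law (\ref{joint}).

\subsection{Exact expression}

Let $\phi$ be the Laplace transform of the first-passage density without resetting. Separating the particles released on either side of the target gives $\phi=A(b)+A(-b)$, where
\begin{equation}\label{A}
A(b)=\int_{-1}^b\dd z\,[p_+(z)+\eta\,p_-(z)]\,\e^{-\lambda(b-z)}.
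\end{equation}
Equivalently,
\begin{equation}\label{phi}
\phi=\int_{-1}^1\dd z\,\rho(z)\,\frac{1+uz\,{\rm sgn}(b-z)}{1+u}\,\e^{-\lambda|z-b|}.
\end{equation}
For Poissonian resetting, the renewal formula \cite{Reuveni,review} reads
\begin{equation}\label{mfpt}
\tf=\frac{1-\phi}{r\phi}.
\end{equation}
The MFPT of Ref.~\cite{TGMS}, which we denote by $\tf_0$, is recovered by deleting the term $uz\,{\rm sgn}(b-z)$.

Our main tool is to regard the target position as a variable. From Eq.~(\ref{A}),
\begin{equation}\label{Aode}
A'=-\lambda A+p_++\eta\,p_-.
\end{equation}
We also introduce
\begin{equation}
M(z)=\int_{-1}^z\dd z'\rho(z'),\qquad W=\frac\nu2M-p_+,
\end{equation}
both of which vanish for $z\le-1$. Differentiating, one finds
\begin{equation}\label{W}
W'(z)=\frac{\nu-1}{2}\,\frac{1+z}{1-z}\,\rho(z).
\end{equation}
Thus $W$ has the sign of $\nu-1$. This is what separates the two regimes below.

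\subsection{The limit of large $r$}

At large $r$ the integral (\ref{phi}) is dominated by the neighbourhood of $b$:
\begin{equation}
\phi=\frac{2}{(1+u)\lambda}\Big[\rho-\frac{(b\rho)'}{r+2\nu}+\frac{\rho''}{\lambda^2}+O(r^{-3})\Big].
\end{equation}
Here $(b\rho)'/\rho=1-2ny$ and $\rho''/\rho=2n(1+y)(2ny-1-2y)$. Substitution in Eq.~(\ref{mfpt}) yields
\begin{align}
\rho\,\tf&=1+\frac{C_1}{r}+\frac{C_2}{r^2}+O(r^{-3}),\label{exp}\\
C_1&=1+\frac\nu2-2ny-\rho,\label{C1}\\
C_2&=-\frac{n^2+3}{4}+(5-n)\,ny+4ny^2,\label{C2}
\end{align}
uniformly for $b$ in compact subsets of $[0,1)$. For randomized velocities the same computation gives
\begin{equation}\label{exp0}
\rho\,\tf_0=1+\frac{\nu/2-\rho}{r}+O(r^{-2}).
\end{equation}

Both MFPTs tend to $1/\rho$ as $r\to\infty$. Both diverge as $r\to0$, because the free MFPT is infinite. We say that $(b,\nu)$ is in the \emph{finite-rate phase} if the MFPT is smaller than $1/\rho$ for some $r$. Its global minimum is then reached at a finite rate $r^*$. Otherwise we write $r^*=\infty$.

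The condition $C_1<0$ is sufficient for the finite-rate phase. It is a local criterion, analogous to the Landau expansions of Refs.~\cite{PP,JDB}, and cannot detect a deeper minimum at moderate $r$. The phase diagram requires bounds valid for all $r$, which we now derive.

\section{The active regime $\nu\le1$}\label{sec:active}

Define $k(z)=p_+(z)/M(z)=\nu/2-W(z)/M(z)$. By Eq.~(\ref{W}), $-W/M$ is the average over $(-1,z)$, with weight $\rho$, of a nonnegative and nondecreasing function. Therefore
\begin{equation}\label{k}
k(z)\ge\nu/2\quad\text{and}\quad k'(z)\ge0 .
\end{equation}

\subsection{Arbitrary resetting schedules}

We bound the hazard rate of the free motion, a quantity whose role in restart problems is discussed in Ref.~\cite{ER}. Let $P_\pm(z,t)$ be the densities of the surviving particles released to the left of $b$, without resetting. Let $\mathcal M(z,t)=\int_{-\infty}^z\dd z'\,(P_++P_-)$. The equations
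\begin{equation}
(\partial_t\pm\partial_z)P_\pm=\nu(P_\mp-P_\pm)
\end{equation}
imply $(\partial_t+\partial_z)\mathcal M=2P_-$. The function $Z=P_+-k(b)\mathcal M$ therefore obeys
\begin{equation}
(\partial_t+\partial_z+\nu)Z=[\nu-2k(b)]P_--\nu k(b)\mathcal M\le0 .
\end{equation}
By Eq.~(\ref{k}), $Z(z,0)\le0$ for $z\le b$. Integrating along the characteristic from $(b-t,0)$ to $(b,t)$, we obtain
\begin{equation}\label{hazard}
P_+(b,t)\le k(b)\,\mathcal M(b,t).
\end{equation}
The left side is the absorbed flux $-\partial_t\mathcal M(b,t)$. Hence $\mathcal M(b,t)\ge M(b)\e^{-k(b)t}$.

The particles released on the right obey the same bound with $b\to-b$. Moreover $M(b)+M(-b)=1$ and $M(b)k(b)+M(-b)k(-b)=\rho$. By convexity of the exponential, the total survival probability satisfies $S(t)\ge\e^{-\rho t}$.

Now take any schedule of resets that is independent of the trajectory. It may be periodic, Poissonian, or have unequal and correlated intervals. Given the schedule, the survival probability at time $t$ is a product of factors $S(t_i)$ with $\sum_it_i=t$. It follows that
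\begin{equation}\label{all}
{\rm Prob}(t_f>t)\ge\e^{-\rho(b)t}\quad\text{for all }t\ge0 .
\end{equation}
Since $S(T)=1-\rho T+o(T)$, periodic resetting attains the bound as its period $T$ tends to $0$. Infinitely frequent resetting is thus optimal for the whole distribution of $t_f$, and in particular for each moment.

Equation~(\ref{hazard}) also shows that the first-passage density without resetting never exceeds $\rho(b)$. The divergences at $t=1\pm b$ found in Ref.~\cite{TGMS} for $\nu<1$ are therefore absent. They come from particles that leave the edges of the support towards the target, whereas the particles that the trap accumulates at the edges face outwards.

\subsection{Poissonian resetting}

The bound (\ref{all}) still allows a local minimum of the MFPT, as in the metastable phase of Ref.~\cite{TGMS}. Appendix~\ref{app:mono} excludes this too:
\begin{equation}\label{mono}
\partial_r\tf<0\quad\text{for all } r>0,\ \nu\le1,\ 0\le b<1 .
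\end{equation}

\section{The passive regime $\nu>1$}\label{sec:passive}

For $\nu>1$ we have $\rho=N(1+y)^{-n}\le N<\nu/2$. The coefficient $C_1$ is then a concave function of $y$, positive at $y=0$ and negative at large $y$. It changes sign once, at the root $b_*(\nu)$ of
\begin{equation}\label{bstar}
N(\nu)(1-b^2)^{\nu-1}+\frac{2(\nu-1)b^2}{1-b^2}=1+\frac\nu2 .
\end{equation}
All targets with $b>b_*$ are in the finite-rate phase. The restriction $\nu\le1$ in Section~\ref{sec:active} is therefore sharp: the finite-rate phase appears exactly where the stationary density changes from U-shaped to bell-shaped. Note also that
\begin{equation}\label{nyrange}
\tfrac12<ny<\tfrac14(n+3)\quad\text{at } b=b_* .
\end{equation}

To control all values of $r$, we rewrite $\phi$. Equations~(\ref{param}) and (\ref{Aode}) give
\begin{equation}
(\partial_b+\lambda)(A-\eta M)=-(1-\eta)\big(W+\tfrac\nu2\eta M\big).
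\end{equation}
Integrating and adding the two sides of the target, we get $\phi=\eta-(1-\eta)Q$, where
\begin{align}
Q&=\int_0^\infty\dd\xi\;\e^{-\Lambda\xi}\,[w(\xi)+\eta\,m(\xi)],\label{Q}\\
w(\xi)&=\frac2\nu\sum_\pm W(\pm b-2\xi/\nu),\nonumber\\
m(\xi)&=\sum_\pm M(\pm b-2\xi/\nu),\nonumber
\end{align}
and $\Lambda=(1-\eta^2)/\eta$. Set
\begin{equation}
\mu=\frac{2\rho}{\nu},\quad q=1-\mu,\quad \Pi=1-(1+q)\eta+\eta^2 .
\end{equation}
Then $\rho/(r+\rho)=\mu\eta/\Pi$ and $\Pi-\mu=(1-\eta)(q-\eta)$. Consequently
\begin{equation}\label{crit}
\tf>\frac1\rho\iff\phi<\frac{\mu\eta}{\Pi}\iff Q>\frac{\eta(q-\eta)}{\Pi}.
\end{equation}
Since $Q>0$, these inequalities hold whenever $\eta\ge q$. Small rates are thus never competitive.

\subsection{The exact phase boundary for $1<\nu\le13/5$}

In Appendix~\ref{app:exact} we prove that, for $1<\nu\le13/5$,
\begin{equation}\label{exact}
b\le b_*\ \Longrightarrow\ \tf>1/\rho\quad\text{for all } r<\infty .
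\end{equation}
The phase boundary in this range is therefore exactly $b_c=b_*$. For instance, Eq.~(\ref{bstar}) at $\nu=2$ reduces to $y^2=5/8$, so that
\begin{equation}
b_c(2)=\big[(2\sqrt{10}-5)/3\big]^{1/2}\approx0.664 .
\end{equation}

\medskip\noindent{\it Order of the transition.} The inequality (\ref{exact}) is strict at $b=b_*$, and small rates are excluded. Hence $r^*\to\infty$ as $b$ decreases to $b_*$. By Eq.~(\ref{nyrange}), $C_2>(7-2n-n^2)/4>0$ at $b_*$. Minimizing Eq.~(\ref{exp}) gives
\begin{equation}
r^*\simeq\frac{2C_2}{|C_1|}\propto\frac1{b-b_c}.
\end{equation}
The optimal duration $1/r^*$ of an attempt thus vanishes continuously.

\medskip\noindent{\it Varying $\nu$ at fixed $b$.} On the curve $C_1=0$ one has
\begin{equation}
\partial_\nu C_1=-\frac{\frac32-\rho\,[1+\ln(N/\rho)]}{n}-\rho\,\partial_\nu\ln N .
\end{equation}
This is negative for $\nu\le4$, since $\rho[1+\ln(N/\rho)]\le N\le35/32$. So $b_*$ decreases on $1<\nu\le4$. It starts from $b_*(1^+)=1$ by Eq.~(\ref{nyrange}), and $b_*(13/5)\le5/8$ by Eq.~(\ref{range}) below. For $\nu\ge4$, Eq.~(\ref{C1}) gives $C_1<0$ whenever $y\ge1/2$.

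It follows that each target with $b\ge5/8$ undergoes exactly one transition as $\nu$ goes from $0$ to $\infty$, at the point given by Eq.~(\ref{bstar}). This includes $b=0.95$, the position used in Ref.~\cite{TGMS} to display re-entrance.

\subsection{Uniqueness of the transition for $\nu\ge13/5$}

For larger $\nu$ the local criterion eventually fails, but the transition in $b$ remains unique. Fix $r$ and let $G(b)=\phi\,(r+\rho)/\rho$, so that $\tf<1/\rho$ is equivalent to $G>1$. Appendix~\ref{app:unique} shows that $G(0)<1$ and that
\begin{equation}\label{unique}
G(b')>1\ \Longrightarrow\ G(b'')>1\quad\text{for } 0\le b'<b''<1 .
\end{equation}
Taking the union over $r$, the finite-rate phase is an open interval $b_c<b<1$, with $b_c\le b_*$.

Moreover $b_c>0$. Indeed, near $b=0$, large rates are excluded by $C_1>0$, small rates by $\eta\ge q$, and the remaining compact range of rates by $G(0)<1$ and continuity.

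\medskip\noindent{\it Discontinuous transition.} At fixed $n$, $C_2$ is a convex function of $ny$. It is negative at $ny=0$. At $ny=(n+3)/4$ it equals $(18+3n-2n^2+9/n)/4$, which is negative for $n\ge4.1$. For $\nu\ge5.1$, Eq.~(\ref{nyrange}) therefore gives $C_2<0$ at $b_*$. The point $b_*$ is then inside the finite-rate phase, so $b_c<b_*$ and $C_1(b_c)>0$. By Eq.~(\ref{exp}), $r^*$ stays bounded as $b$ decreases to $b_c$, where it jumps to infinity.

\medskip\noindent{\it The limit $\nu\to\infty$.} Here the limit $1/\rho$ competes with the usual diffusive optimum of Ref.~\cite{EM11}. Appendix~\ref{app:large} shows that
\begin{equation}\label{largenu}
\nu b_c^2=\frac12\ln\nu+\ln\ln\nu+\ln\frac{K}{\sqrt\pi}+o(1),
\end{equation}
where $K=\min_{X>0}(\e^X-1)/X^2\approx1.544$.

\section{Randomized velocities: proof of re-entrance}\label{sec:rand}

We now return to the model of Ref.~\cite{TGMS} and fix $0<b<1$. Then $\phi$ is replaced by $I/(1+u)$, where
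\begin{equation}
I=\int_0^\infty\dd\ell\;h(\ell)\,\e^{-\lambda\ell}
\end{equation}
and $h(\ell)=\rho(b-\ell)+\rho(b+\ell)$ is the density of the initial distance to the target.

\medskip\noindent{\it (i) Small $\nu$.} For $\nu<1$ one has $\rho\ge N>\nu/2$. By Eq.~(\ref{exp0}), $r^*$ is finite.

\medskip\noindent{\it (ii) Intermediate $\nu$.} Take $n=\min\{2,\ln2/\ln(1+y)\}$. Then $N\le2\rho$, so that $h\le2\rho$ by Eq.~(\ref{h}) below. Also $\mu\le5/8$: either $n=2$ and $\mu\le2N(3)/3$, or $\mu=N/\nu<1/2$.

A probability density bounded by $2\rho$ has $I\le(1-\e^{-\zeta})/\zeta$, where $\zeta=\lambda/(2\rho)=2u/[\mu(1-u^2)]$. Hence $1/I$ exceeds both $\zeta$ and $1+\zeta/2$. The inequality $\tf_0>1/\rho$ reads $(1+u)/I>1+2u\zeta$. The first bound on $1/I$ implies it if $\mu(1+u)\le2u$. Otherwise $u<1/2$ and
\begin{equation}
\mu(1-u^2)>2u(1-u)>3u-1,
\end{equation}
in which case the second bound implies it. Thus $r^*=\infty$.

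\medskip\noindent{\it (iii) Large $\nu$.} At $\lambda=1$ one has $I\ge\e^{-2}$ and $r\ge1/(1+2\nu)$. So $\tf_0\le2\e^2(1+2\nu)$, while $1/\rho$ grows exponentially with $\nu$. The optimal rate is finite again.

\medskip\noindent{\it The diffusive limit.} Here the MFPT of Ref.~\cite{TGMS} is proportional to $(1/I-1)/\lambda^2$. As $\nu\to0$ and $\nu\to\infty$, $I$ tends to $\e^{-\lambda}\cosh(\lambda b)$ and $\e^{-\lambda b}$, respectively. Both limiting MFPTs diverge at small and at large $\lambda$. By pointwise convergence, a local minimum exists for all sufficiently small and all sufficiently large $\nu$.

At $\nu=1$ there is no local minimum (compare Ref.~\cite{Mendez}). The derivative of the MFPT is negative when $-\lambda\partial_\lambda I<2I(1-I)$. This condition is preserved by mixtures, since its right side is concave in $I$. At $\nu=1$, $h$ is a mixture of the uniform laws on $[0,1\pm b]$. For each of them, with $x=\lambda(1\pm b)$, the MFPT is proportional to
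\begin{equation}
\frac1{x(1-\e^{-x})}-\frac1{x^2}=\frac1{2x}+\sum_{j\ge1}\frac2{x^2+4\pi^2j^2},
\end{equation}
which has a negative derivative. The sequence metastable, monotonic, metastable of Ref.~\cite{TGMS} therefore occurs for every $0<b<1$.

\section{Conclusions}\label{sec:concl}

We have determined when a finite resetting rate is optimal for an RTP that is reset by a harmonic trap. The correlation between position and orientation changes the answer qualitatively. For $\nu\le1$, infinitely frequent resetting is optimal for every target inside the support. For each $\nu>1$, a single transition in $b$ leads to a finite optimal rate. The re-entrant phase at small $\nu$ belongs to the model with randomized velocities. An experiment at $\nu<1$ could distinguish the two cases, since the MFPT approaches its plateau from above in one and from below in the other.

Some questions remain. For $\nu>13/5$ we have no closed equation for $b_c$, and we have not proved that it is monotonic in $\nu$. The order of the transition is undetermined for $13/5<\nu<5.1$. We expect it to change at the point where $C_1=C_2=0$. Finally, like Ref.~\cite{TGMS}, we assumed complete relaxation and did not count the time spent in the trap. A finite relaxation time would correlate successive attempts, and deserves a separate study.

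\appendix

\section{Derivation of Eq.~(\ref{mono})}\label{app:mono}

We first treat one side of the target. For $-1<b<1$, define $\tau(b,u)$ by $A/M=1/(1+r\tau)$. The bound (\ref{hazard}) holds for all such $b$ and gives $A/M\le k/(r+k)$, that is, $k\tau\ge1$. Put $l=p_-/M$ and $\tau_0=(1+u)/(\nu u)$, so that $\eta=1/(1+r\tau_0)$. Equation~(\ref{Aode}) becomes
\begin{equation}\label{ricc}
\partial_b\tau=(1+r\tau)\Big(\frac1u-k\tau\Big)+l\,\frac{(1+r\tau)(\tau_0-\tau)}{1+r\tau_0}.
\end{equation}

We claim that, along the solution, the derivative of the right side with respect to $u$ at fixed $\tau$ is negative. The second term is nonincreasing in $r$ and increasing in $\tau_0$. It therefore decreases with $u$. The derivative of the first term is
\begin{equation}\label{der}
\frac{2r\tau}{u(1-u^2)}\Big(\frac1u-k\tau\Big)-\frac{1+r\tau}{u^2}.
\end{equation}
This is negative if $k\tau\ge1/u$. Otherwise $\tau<2/(\nu u)$ by Eq.~(\ref{k}), and so $r\eta\tau<4u/(1+u)^2<1$. Using $k\tau\ge1$, the expression (\ref{der}) is then at most $(r\eta\tau-1)/u^2<0$. This proves the claim.

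The ratio $A/M$ is an average of $(1+uz)\e^{-\lambda(b-z)}/(1+u)$ over $-1<z<b$. As $b\to-1$ it tends to $\eta$, together with its $u$-derivative. Hence $\partial_u\tau\to\partial_u\tau_0<0$. If $\partial_u\tau$ had a first zero as $b$ increases, the claim would give $\partial_b\partial_u\tau<0$ there, which is impossible. So $\partial_u\tau<0$ for all $b$.

By Eq.~(\ref{mfpt}), a transform $f(r)$ yields an MFPT with negative derivative exactly when $-r\partial_rf<f(1-f)$. We have shown this for $f=A(b)/M(b)$ and for $f=A(-b)/M(-b)$. The right side is concave in $f$, so the inequality also holds for their convex combination $\phi$.

\section{Derivation of Eq.~(\ref{exact})}\label{app:exact}

\noindent{\it A bound on the distance density.} For $0<n\le2$ and $0\le b<1$,
\begin{equation}\label{h}
h(\ell)=\rho(b-\ell)+\rho(b+\ell)\le\max\{2\rho,N\}.
\end{equation}
For $\ell\ge1-b$ this is clear, since the second term vanishes. For $\ell<1-b$ and $n\le1$ it follows from the concavity of $\rho$. For $1<n\le2$, the Taylor coefficients of $\rho(z)$ of order four and higher are nonnegative, so $\rho''''\ge0$. Then $h'$ is convex on $[0,1-b)$ with $h'(0)=0$, and $h$ is largest at an end of this interval.

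\medskip\noindent{\it Reduction.} Assume $C_1\ge0$. By Eq.~(\ref{crit}) we may take $0<\eta<q$, in which case $\mu<\Pi<1$. From Eqs.~(\ref{W}), (\ref{C1}) and (\ref{h}),
\begin{equation}\label{data}
\begin{gathered}
w(0)=q,\qquad w'(0)=-\omega+2\mu C_1/\nu,\\
m(0)=1,\qquad m'(\xi)\ge-\mu(2+\alpha),
\end{gathered}
\end{equation}
where $\omega=\mu(2+q)$ and $\alpha=\max\{0,(1+y)^n-2\}$. We must show that
\begin{equation}
\Delta=(1-\eta^2)^2\,(\Pi Q/\eta-q+\eta)
\end{equation}
is positive. Write
\begin{equation}
Q=\frac{q+\eta}{\Lambda}-\frac{\omega+2\mu\eta}{\Lambda^2}+\frac{E}{\Lambda^2}.
\end{equation}
An integration by parts in Eq.~(\ref{Q}) gives
\begin{equation}\label{E}
E=\Lambda\int_0^\infty\!\dd\xi\;\e^{-\Lambda\xi}\,[w'+\omega+\eta(m'+2\mu)].
\end{equation}
Expanding the products in $\Delta$, one finds
\begin{equation}\label{Delta}
\Delta=\mu\eta^2\,[q^2+3q-(1+\eta)^2]+\eta\,\Pi E .
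\end{equation}
Since $\eta<q$, the first term is larger than $-\mu^2\eta^2$. Since $\Pi>\mu$, a sufficient condition for $\Delta>0$ is
\begin{equation}\label{suff}
E\ge\mu\eta .
\end{equation}

\medskip\noindent{\it (i) The case $1<\nu\le2$.} From $C_1\ge0$ we get $ny\le(n+3)/4\le1$. Hence $(1+y)^n\le1+ny\le2$. It follows that $\alpha=0$ and $\mu\ge N/\nu\ge3/8$.

We have $W'\propto(1+z)^\nu(1-z)^{n-1}$ with $n\le1$. So $W$ is a series in the powers $(1+z)_+^{\nu+1+j}$, $j\ge0$, with nonnegative coefficients. Here $x_+=\max\{x,0\}$. All exponents exceed $2$. Thus $\sqrt w$ is the Euclidean norm of a sequence of nonnegative convex functions, and is itself convex. Its tangent at $\xi=0$ gives
\begin{equation}
w(\xi)\ge q\,[1-\omega\xi/(2q)]_+^2 .
\end{equation}
We take the Laplace transform and set $x=2q\Lambda/\omega$. The contribution of $m$ to $E$ is nonnegative, so
\begin{equation}
E\ge\omega\,\frac{1-\e^{-x}}{x}\ge\frac{\omega}{1+x}\ge\frac{\eta\,\omega^2}{q(\omega+2)}.
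\end{equation}
Since $\mu=\omega/(2+q)$, the last expression is at least $\mu\eta$ when $\omega\ge q$, that is, when $q\le\sqrt3-1$. This holds because $q\le5/8$.

\medskip\noindent{\it (ii) The case $2<\nu\le13/5$.} The quantity $(1+y)^n$ increases with $ny$ at fixed $n$, and with $n$ at fixed $ny$. From $ny\le(n+3)/4$ we get $(1+y)^n\le(55/32)^{8/5}<3$. Hence $\rho>1/4$, and $C_1\ge0$ now gives $ny\le(2n+5)/8$. For $n\le8/5$ this implies $(1+y)^n\le(105/64)^{8/5}<7/3$. It also implies $y\le1/(n^2-1)$, because $(2n+5)(n^2-1)\le8n$ in this range. Therefore
\begin{equation}\label{range}
\alpha\le1/3,\qquad b\le1/n .
\end{equation}
Since $W''/W'=2(1-nz)/(1-z^2)$, the function $W$ is convex on $z\le b$. Hence $w'(\xi)\ge w'(0)$, and Eqs.~(\ref{data}) and (\ref{E}) give
\begin{equation}\label{E2}
E\ge2\mu C_1/\nu-\alpha\mu\eta .
\end{equation}

Suppose first that $2ny\le1$. Then $(1+y)^n\le\sqrt\e$, so $\alpha=0$. Also $2C_1/\nu\ge q>\eta$. Thus Eq.~(\ref{suff}) holds.

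Suppose next that $2ny>1$. Then $(1+y)^n>3/2$. As $2N/\nu\le3/4$, we have $q>1/2$, and $q>5/8$ if $\alpha>0$. For $\eta\le3q/5$, Eqs.~(\ref{Delta}) and (\ref{E2}) give
\begin{equation}
\frac{\Delta}{\mu\eta^2}\ge\frac{16}{25}q^2+\frac95q-1-\alpha .
\end{equation}
This exceeds $3/50$ if $\alpha=0$, and $3/8-1/3$ otherwise.

For $3q/5<\eta<q$ we use instead the positivity of the integrand in Eq.~(\ref{Q}). With $\chi=\mu(2+q+7\eta/3)$, we have $w+\eta m\ge(q+\eta-\chi\xi)_+$. The inequality $\e^{-x}\ge(2-x)/(2+x)$ for $x\ge0$ then gives
\begin{equation}
Q\ge\frac{q+\eta}{\Lambda+2\chi/(q+\eta)}.
\end{equation}
Now $(q+\eta)\Pi-(q-\eta)(1-\eta^2)=\mu\eta(2+q-\eta)$. So Eq.~(\ref{crit}) holds provided that
\begin{equation}
(2+q-\eta)(q+\eta)-2\big(2+q+\tfrac73\eta\big)(q-\eta)>0 .
\end{equation}
At $\eta=3q/5$ the left side equals $\frac45q\,(2-\frac85q)>0$. Its derivative in $\eta$ is $6-\frac83q+\frac{22}3\eta>0$. This completes the proof.

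\section{Derivation of Eq.~(\ref{unique})}\label{app:unique}

Here $n\ge8/5$ and $r$ is fixed. The argument counts sign changes, in the spirit of the theory of total positivity \cite{Karlin}.

\medskip\noindent{\it The target at the centre.} If $\eta\ge q$, then $G(0)<1$ by Eq.~(\ref{crit}). If $\eta<q$, then $\Pi<1-\eta$, and Eq.~(\ref{phi}) at $b=0$ gives
\begin{equation}
\phi\le\frac{2N}{(1+u)\lambda}=\frac{\mu\eta}{1-\eta}<\frac{\mu\eta}{\Pi}.
\end{equation}
So $G(0)<1$ in both cases.

\medskip\noindent{\it Comparison with a power law.} Let $Y=1/(1-b^2)$. From Eq.~(\ref{Aode}),
\begin{align}
\phi'+\lambda\phi&=2\lambda A(-b)+(1-\eta)\,b\rho>0,\label{first}\\
\lambda^2\phi-\phi''&=(1-\eta)NY^{-n}(r+1+2nY).\label{second}
\end{align}
Suppose that Eq.~(\ref{unique}) fails. Then the maximum of $G$ on $[0,b'']$ is reached at an interior point $b_1$, where $G'(b_1)=0$ and $G(b_1)>G(0)$. Put
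\begin{equation}
\rho_1=\rho(b_1),\qquad s=\frac{nr}{r+\rho_1},\qquad\delta=n-s>0 .
\end{equation}
The function $\ln[\rho/(r+\rho)]$ is concave in $\ln Y$, with slope $-s$ at $b_1$. Let $\psi=CY^{-s}$, with $C$ fixed by $\psi(b_1)=\phi(b_1)$. Then $\psi\ge G(b_1)\rho/(r+\rho)$ everywhere, and $D=\phi-\psi$ satisfies
\begin{equation}
D(0)<0,\qquad D'(0)=D(b_1)=D'(b_1)=0 .
\end{equation}

Define $b_e$ by $2sb_eY_e=\lambda$, which is the point where $\psi'+\lambda\psi$ turns from positive to negative. Equation~(\ref{first}) at $b_1$ shows that $b_1<b_e$. With $\Sigma=\lambda^2D-D''$, integration by parts gives
\begin{align}
\int_0^{b_1}\dd b\,\cosh(\lambda b)\,\Sigma&=0,\nonumber\\
\int_0^{b_1}\dd b\,\sinh(\lambda b)\,\Sigma&=-\lambda D(0)>0,\\
\int_{b_1}^{b_e}\dd b\;\e^{-\lambda b}\,\Sigma&=-\e^{-\lambda b_e}(\phi'+\lambda\phi)(b_e)<0 .\nonumber
\end{align}
Because $\tanh$ is increasing, the first two relations force a negative value of $\Sigma$ followed by a positive one in $(0,b_1)$. The third gives a later negative value. So $\Sigma$ takes the signs $-,+,-$ in this order on $(0,b_e)$.

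On the other hand, $\lambda^2\psi-\psi''=CY^{-s}g(Y)$, where
\begin{equation}
g(Y)=\lambda^2+2s(2s-1)Y+4s(1-s)Y^2 .
\end{equation}
For $b\le b_e$ we have
\begin{equation}\label{cut}
4s^2Y(Y-1)\le\lambda^2,
\end{equation}
and hence $g\ge2sY(2Y-1)>0$. By Eq.~(\ref{second}), $\Sigma$ has the sign of $(1-\eta)N/C-R(Y)$, where
\begin{equation}
R(Y)=\frac{Y^\delta g(Y)}{r+1+2nY}.
\end{equation}
Thus $R$ has a local minimum in $(1,Y_e)$. We show that this is impossible.

\medskip\noindent{\it Absence of a local minimum.} With primes now denoting $\dd/\dd Y$, set
\begin{equation}
J=\frac{Yg'}{g},\quad\theta=\frac{r+1}{r+1+2nY},\quad H=\frac{8s(s-1)Y^2}{g}.
\end{equation}
Then $YR'/R=\delta-1+J+\theta$. Also $YJ'=J(1-J)-H$ and $Y\theta'=-\theta(1-\theta)$. At a local minimum, therefore,
\begin{equation}\label{min}
J+\theta=1-\delta,\qquad\delta\,(J-\theta)\ge H .
\end{equation}

\medskip\noindent{\it (i) The case $s\le1$.} Here $Yg'\ge g-\lambda^2\ge2sY$. So $J\ge1/(1+a_1)$ with $a_1=\lambda^2/(2sY)$, while $\theta=1/(1+a_2)$ with $a_2=2nY/(r+1)$. Equation~(\ref{min}) gives $\delta<1$, hence $n<2$ and $\rho_1<N(3)<1$. Also $\delta\ge3/5$, so $r=\rho_1s/\delta<5/3$. It follows that
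\begin{equation}
a_1a_2=\frac{(r+\rho_1)(r+2\nu)}{r+1}<r+2\nu<9 .
\end{equation}
Then $J+\theta\ge1/(1+a_1)+a_1/(a_1+9)\ge1/2$. This contradicts $J+\theta=1-\delta\le2/5$.

\medskip\noindent{\it (ii) The case $s>1$.} Here $H>0$, so Eq.~(\ref{min}) gives $J>\theta>0$ and $\delta<1$. As $Y\ge1$, we have $Yg'\le2sY^2$, and hence $H\ge4(s-1)J$. Thus $J-\theta\ge4(s-1)J$. This implies $s<5/4$, so that $n<9/4$. It also implies $1-\delta=J+\theta\ge(4s-2)\theta$, or
\begin{equation}
\frac{Y}{r+1}\ge\frac{3s+n-3}{2n(s+1-n)}\ge\frac{n+3/4}{2n(9/4-n)}>\frac98 .
\end{equation}
Here we used that the second expression decreases with $s$, and that the third increases with $n\ge8/5$. Since $2\nu<13/2$, we conclude that
\begin{align}
4s^2Y(Y-1)-\lambda^2&>\tfrac9{16}(r+1)(9r+1)-r^2-\tfrac{13}2r\nonumber\\
&=\tfrac1{16}(65r^2-14r+9)>0 .
\end{align}
This contradicts Eq.~(\ref{cut}), and Eq.~(\ref{unique}) is proved.

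\section{Derivation of Eq.~(\ref{largenu})}\label{app:large}

Let $\nu\to\infty$ with $\beta=\nu b^2=\frac12\ln\nu+\ln\ln\nu+c_0$ and $c_0$ fixed. Then
\begin{equation}\label{plateau}
\frac1{2\beta\rho}\to\sqrt\pi\,\e^{c_0}.
\end{equation}
Set $X=\lambda b$. At fixed $X$ one has $u\to0$ and $r\simeq X^2/(2\beta)$. The variance of $z$ is $1/(2\nu+1)$, so $z/b\to0$ in probability and $\phi\to\e^{-X}$. Hence $\tf/(2\beta)\to(\e^X-1)/X^2$, whose minimum is $K$. The finite-rate phase is therefore reached at large $\nu$ if $\sqrt\pi\,\e^{c_0}>K$. For the converse we need bounds uniform in $X$.

\medskip\noindent{\it (i) The range $X\le3\beta$.} The even moments of $\rho$ are $\prod_{i=1}^j(2i-1)/(2\nu+2i-1)$. They are smaller than those of a Gaussian of variance $1/(2\nu)$. Hence $\phi\le\langle\e^{-\lambda(b-z)}\rangle\le\e^{-X+X^2/(4\beta)}$. With $r\le X^2/(2\beta)$ this gives
\begin{equation}
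\frac{\tf}{2\beta}\ge\frac{\e^{X[1-X/(4\beta)]}-1}{X^2}.
\end{equation}
The right side is at least $K[1-X/(4\beta)]^2$, and also at least $(\e^{X/4}-1)/X^2$. Using the first bound for $X\le\sqrt\beta$ and the second beyond, it is at least $K-o(1)$ uniformly.

\medskip\noindent{\it (ii) The range $X\ge3\beta$.} Here $\lambda\ge3\nu b$. By log-concavity, $\rho(z)\le\rho\,\e^{-U(z-b)}$ with $U=2nb/(1-b^2)\simeq2\nu b$. Also $z\,{\rm sgn}(b-z)\le b\,{\rm sgn}(b-z)$. Equation~(\ref{phi}) then gives
\begin{equation}
G\le(1+\eta)\,\frac{(\lambda+ubU)(u\lambda+\rho)}{\lambda^2-U^2}.
\end{equation}
Since $(1+\eta)u=1-\eta$, this is smaller than $1$ when $\eta\lambda>U^2/\lambda+O(\beta)$. The product $\eta\lambda=\nu(1-\eta^2)/2$ increases with $\lambda$, and $\eta\to1$ at $\lambda=3\nu b$. So $\eta\lambda\ge[3-o(1)]\nu b$. On the other side, $U^2/\lambda\le[\frac43+o(1)]\nu b$ and $\beta=o(\nu b)$. Thus $G<1$ throughout this range.

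Together with Eq.~(\ref{plateau}), the two bounds give $r^*=\infty$ at large $\nu$ if $\sqrt\pi\,\e^{c_0}<K$. Since the transition in $b$ is unique, Eq.~(\ref{largenu}) follows.

\begin{thebibliography}{99}
\bibitem{EM11} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. {\bf 106}, 160601 (2011).
\bibitem{review} M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A {\bf 53}, 193001 (2020).
\bibitem{Tal} O. Tal-Friedman, A. Pal, A. Sekhon, S. Reuveni, and Y. Roichman, J. Phys. Chem. Lett. {\bf 11}, 7350 (2020).
\bibitem{Besga} B. Besga, A. Bovon, A. Petrosyan, S. N. Majumdar, and S. Ciliberto, Phys. Rev. Research {\bf 2}, 032029 (2020).
\bibitem{Faisant} F. Faisant, B. Besga, A. Petrosyan, S. Ciliberto, and S. N. Majumdar, J. Stat. Mech. (2021) 113203.
\bibitem{TGMS} G. Tucci, A. Gambassi, S. N. Majumdar, and G. Schehr, \emph{First-passage time of run-and-tumble particles with non-instantaneous resetting}, arXiv:2203.16066.
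\bibitem{Mendez} V. M\'endez \emph{et al.}, \emph{First-passage time of a Brownian searcher with stochastic resetting to random positions}, arXiv:2401.01125.
\bibitem{JDB} P. Juli\'an-Salgado, L. Dagdug, and D. Boyer, \emph{Abrupt transitions in the optimization of diffusion with distributed resetting}, arXiv:2507.14483.
\bibitem{Dubey} A. Dubey and A. Pal, arXiv:2610.18814.
\bibitem{BL} P. C. Bressloff and S. Linn, arXiv:2602.02446.
\bibitem{GMS} M. Gu\'eneau, S. N. Majumdar, and G. Schehr, arXiv:2602.08436.
\bibitem{Dhar} A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit, and G. Schehr, Phys. Rev. E {\bf 99}, 032132 (2019).
\bibitem{Malakar} K. Malakar \emph{et al.}, J. Stat. Mech. (2018) 043215.
\bibitem{EM18} M. R. Evans and S. N. Majumdar, J. Phys. A {\bf 51}, 475003 (2018).
\bibitem{Reuveni} S. Reuveni, Phys. Rev. Lett. {\bf 116}, 170601 (2016).
\bibitem{PP} A. Pal and V. V. Prasad, Phys. Rev. Research {\bf 1}, 032001 (2019).
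\bibitem{ER} I. Eliazar and S. Reuveni, \emph{Tail-behavior roadmap for sharp restart}, arXiv:2004.09289.
\bibitem{Karlin} S. Karlin, \emph{Total Positivity} (Stanford University Press, 1968).
\end{thebibliography}

\end{document}
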